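\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frake}{\mathfrak e}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[The period formula for harmonic Maass forms]{A short proof of the period formula for harmonic Maass forms}
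\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruinier expressed coefficients of the weight $1/2$ harmonic Maass form attached to a newform of weight $2$ as quotients of periods of algebraic differentials on $X_0(N)$. We give a short proof for every level, sign and coefficient field. It includes a direct proof of the Fourier expansion of Bruinier and Ono on which the original argument rests.
\end{abstract}

\maketitle

\section{Introduction}

A newform $G$ of weight $2$ is linked by the Shimura correspondence to a cusp form $g$ of weight $3/2$, and by Waldspurger's theorem the coefficients of $g$ control the central values of quadratic twists of $L(G,s)$. Bruinier and Ono \cite{BO} found a counterpart for central derivatives. They considered a harmonic Maass form $f$ of weight $1/2$ with shadow $\|g\|^{-2}g$, and proved that a twisted central derivative vanishes exactly when the matching coefficient of the holomorphic part of $f$ is algebraic. Bruinier \cite{Br} then identified this coefficient as a quotient of two periods. Our purpose is to give a simpler proof of his formula.

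To state it, let $G$ have level $N$, coefficient field $K$ and Fricke eigenvalue $\eps$, and put $\omega_G=2\pi i\,G(z)\,dz$. We take $f$ to be vector valued with principal part defined over $K$, and write $c^+(n,h)$ for the coefficients of its holomorphic part. Let $\Delta\neq1$ be a fundamental discriminant of sign $\eps$ with $\Delta\equiv r^2\pmod{4N}$. The principal part of $f$ determines a twisted Heegner divisor $Z(f)$ on $X=X_0(N)$. Among the differentials of the third kind with residue divisor $Z(f)$, let $\zeta(f)$ be the one which has first Fourier coefficient $0$ and, modulo logarithmic derivatives, the Hecke eigenvalues of $G$. It is defined over $K(\sqrt\Delta)$. Finally, let $C_G^\eps$ span the $G$-isotypical line in $H_1(X,\R)$ on which complex conjugation acts by $\eps$. The following is \cite[Theorem~3.3]{Br}, the general form of \cite[Theorem~1.1]{Br} (see Theorem~\ref{thm:main} below).

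\begin{theorem}[Bruinier]
\label{thm:intro}
We have
\[
c^+(|\Delta|,r)=\eps\,\frac{\Re\int_{C_G^\eps}\zeta(f)}{\sqrt\Delta\,\int_{C_G^\eps}\omega_G}.
\]
\end{theorem}

The proof in \cite{Br}, which was motivated by \cite[Section~3.5]{KZ}, has two parts. The first compares $\zeta(f)$ with the differential $\eta(f)$ which has the same residues and purely imaginary periods. It uses a projector in the Hecke algebra, an $L^2$-pairing for differentials with poles, and the duality between cusp forms and homology. The second part is the Fourier expansion of $\eta(f)$, which is quoted from the theory of twisted theta lifts in \cite[Sections~4 and~5]{BO}. Alfes-Neumann, Bruinier and Schwagenscheidt \cite{ABS} extended the result to higher weight, again by computing a theta lift. Related formulas have been obtained from the Kudla--Millson lift \cite{Al} and from analytically continued Poincar\'e series \cite{Lo}.

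We keep Bruinier's division into two parts and shorten both. The comparison becomes a few lines: Hecke operators preserve the differentials with imaginary periods, and by the maximum principle such a differential is determined by its residues. As in \cite{ABS}, we obtain $\zeta(f)$ by subtracting a multiple of $\omega_G$ from $\eta(f)$.

We prove the Fourier expansion rather than quote it. The regularized integral is that of \cite{BO}, and its evaluation by Poisson summation and unfolding goes back to Niwa \cite{Ni}, Harvey and Moore \cite{HM}, and Borcherds \cite{Bo}. Two observations remove most of the usual work.
\begin{enumerate}
\item[(i)] After Poisson summation the kernel is a series of Gaussians in $y=\Im z$. These are linearly independent, so the modularity of the series passes to its coefficients. We therefore need no transformation laws for auxiliary theta functions, and the only exponential sum to be evaluated is the classical Gauss sum.
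\item[(ii)] The integral is real analytic, and it is visibly harmonic near a cusp. Hence it is harmonic away from its singularities. We need no differential equation for the kernel and no integration by parts.
\end{enumerate}
Apart from standard facts on newforms and genus characters, the formula then rests only on the modularity of the twisted Siegel theta function. The existence of $\zeta(f)$, which the statement presupposes, requires in addition that $Z(f)$ be $G$-isotypical. As in \cite{Br}, this is taken from \cite{BO}; Remark~\ref{rem:iso} recalls how it follows from the expansion proved here.

Section~\ref{sect:2} contains the comparison of differentials. In Section~\ref{sect:3} we construct $\eta(f)$ and deduce the theorem.

\section{Differentials of the third kind on $X_0(N)$}
\label{sect:2}

We write $z=x+iy$ for the variable in the upper half plane $\H$, and $e(z)=e^{2\pi iz}$. By a differential of the third kind on $X=X_0(N)$ we mean a meromorphic $1$-form $\psi$ with at most simple poles and real residues. Its residue divisor is denoted by $\res(\psi)$, and its expansion at $\infty$ by $2\pi i\sum_n a_n(\psi)e(nz)\,dz$. As the residues are real, $\Re\int_C\psi$ is well defined for $C\in H_1(X,\R)$.

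Call $\psi$ \emph{canonical} if all its periods are purely imaginary, that is, if $\Re\psi=dU$ for a real function $U$ on the complement of a finite set. The canonical differentials form a real vector space with three properties.
\begin{enumerate}
\item[(a)] It contains $dF/F$ for every $F\in\C(X)^\times$. Take $U=\log|F|$.
\item[(b)] It is stable under every Hecke operator $T$. Indeed, $T$ acts on forms and on functions by a finite sum of pullbacks on $\H$, so $\Re(T\psi)=d(TU)$.
\item[(c)] Its only holomorphic element is $0$. For then $U$ extends to a harmonic function on the compact surface $X$, and is constant.
\end{enumerate}

Let $G\in S_2(\Gamma_0(N))$ be a normalized newform. Its eigenvalues $\lambda(T)$ generate a number field $K\subset\R$. Fix a number field $k\subset\C$, and let $\calP$ be the $K$-span of the $dF/F$ with $F\in k(X)^\times$. Let $Z$ be a $K$-linear combination of divisors of degree $0$ defined over $k$. It is called \emph{$G$-isotypical} if $(T-\lambda(T))Z\in\res(\calP)$ for all $T$. This says that its class in $J(k)\otimes K$ has the eigenvalues of $G$, where $J$ is the Jacobian of $X$.

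\begin{definition}[see \cite{Br}]
\label{def:norm}
A differential of the third kind $\zeta$ is \emph{normalized} for $Z$ if $\res(\zeta)=Z$, $a_1(\zeta)=0$, and $(T-\lambda(T))\zeta\in\calP$ for all Hecke operators $T$.
\end{definition}

\begin{proposition}
\label{prop:comp}
Let $\eta$ be canonical with $\res(\eta)=Z$.
\begin{enumerate}
\item[(i)] Any normalized differential for $Z$ is equal to $\eta-a_1(\eta)\,\omega_G$.
\item[(ii)] If $Z$ is $G$-isotypical, then $\eta-a_1(\eta)\,\omega_G$ is normalized for $Z$ and defined over the compositum $kK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\zeta$ be normalized. Then $\eta-\zeta$ is holomorphic, and hence so is $(T-\lambda(T))(\eta-\zeta)$. The latter is canonical by (a) and (b), so it vanishes by (c). By multiplicity one $\eta-\zeta$ is a multiple of $\omega_G$, and the first coefficient gives the factor.

(ii) Put $\zeta=\eta-a_1(\eta)\omega_G$. The differential $(T-\lambda(T))\zeta=(T-\lambda(T))\eta$ is canonical and has the same residues as some element of $\calP$. By (a) and (c) it equals that element. So $\zeta$ is normalized. The curve $X$, the Hecke operators and the functional $a_1$ are defined over $\Q$. Hence every conjugate of $\zeta$ under $\operatorname{Aut}(\C/kK)$ is normalized for $Z$ too, and equals $\zeta$ by (i).
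\end{proof}

\section{Heegner divisors and the period formula}
\label{sect:3}

Fix a fundamental discriminant $\Delta\neq1$ and an integer $r$ with $\Delta\equiv r^2\pmod{4N}$, and put
\[
\eps=\sgn(\Delta),\qquad \ell=N|\Delta|.
\]
For $\Delta<0$ we take $\sqrt\Delta=i\sqrt{|\Delta|}$.

\subsection{Harmonic Maass forms and their divisors}

Let $(\frake_h)$ be the standard basis of $\C[\Z/2N\Z]$, and let $\langle\cdot,\cdot\rangle$ be the standard scalar product, antilinear in the second entry. We consider functions $f=\sum_hf_h\frake_h$ of $\tau=u+iv\in\H$ with
\begin{equation}
\label{eq:trafo}
f_h(\tau+1)=e\Big(\frac{\eps h^2}{4N}\Big)f_h(\tau),\qquad
f_h(-1/\tau)=\frac{e(-\eps/8)\sqrt\tau}{\sqrt{2N}}\sum_{h'\,(2N)}e\Big(-\frac{\eps hh'}{2N}\Big)f_{h'}(\tau).
\end{equation}
This is the law of weight $1/2$ for the unitary Weil representation called $\rho'$ in \cite{Br}. It implies $f_{-h}=\eps f_h$. A \emph{harmonic Maass form} is such a function with an expansion
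\[
f(\tau)=\sum_{n\gg-\infty}c^+(n)\,e\Big(\frac{n\tau}{4N}\Big)+\sum_{n<0}c^-(n)\,\Gamma\Big(\frac12,\frac{\pi|n|v}{N}\Big)e\Big(\frac{n\tau}{4N}\Big),
\]
where $c^\pm(n)=\sum_hc^\pm(n,h)\frake_h$. The terms with $n\le0$ in the first sum form the principal part $P_f$, and $f-P_f$ decays exponentially as $v\to\infty$.

For a binary quadratic form $Q=[a,b,c]$ put $D_Q=b^2-4ac$. Suppose that $Q=[Na',b,c]$ with integers $a',b,c$, and that $D_Q/\Delta$ is an integer which is a square modulo $4N$. The genus character $\chi(Q)$ of level $N$ is $0$ if $\gcd(a',b,c,\Delta)>1$. Otherwise it is $\leg{\Delta}{n}$, for any $n$ prime to $\Delta$ represented by a form $[N_1a',b,N_2c]$ with $N=N_1N_2$ and $N_1,N_2>0$. It is well defined, depends only on $a',b,c$ modulo $\Delta$, and is invariant under $\Gamma_0(N)$ and the Atkin--Lehner involutions (see \cite[Section~I.2]{GKZ} and \cite[Section~3]{AE}).

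Let $\calQ_h$ be the set of integral forms $Q=[a,b,c]$ with
\[
N\mid a,\qquad b\equiv rh\pmod{2N},\qquad D_Q\equiv\Delta h^2\pmod{4\ell}.
\]
For any real form $Q$ put $\varphi(Q)=\sum_{h:\,Q\in\calQ_h}\chi(Q)\frake_h$. The twisted Heegner divisor of $f$ is
\[
Z(f)=\sum_{\substack{Q\bmod\Gamma_0(N)\\ D_Q<0}}\big\langle c^+(D_Q/|\Delta|),\varphi(Q)\big\rangle\,\frac{\alpha_Q}{w_Q}.
\]
This finite sum includes definite forms of both signs. Here $\alpha_Q\in\H$ is the zero of $Q(z,1)$, and $w_Q$ is the order of its stabilizer in $\Gamma_0(N)$. In \cite{Br} and \cite{BO} this divisor is written $y_{\Delta,r}(f)$.

We need the values of $\varphi$ only on forms which vanish at a cusp.

\begin{lemma}
\label{lem:cusp}
\begin{enumerate}
\item[(i)] We have $\varphi([0,b,c])=0$ unless $\Delta\mid b$, and $\varphi([0,\Delta m,c])=\leg{\Delta}{c}\frake_{rm}$ for $m,c\in\Z$.
\item[(ii)] Every cusp is of the form $M\infty$ with an $M\in\Sl_2(\R)$ for which $\varphi_M(Q)=\varphi(Q\circ M^{-1})$ is supported on integral forms $[a,b,c]$, has period $\ell$ in $c$, and satisfies
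\[
\sum_{c\,(\ell)}\varphi_M([0,b,c])=0\qquad\text{for all $b$}.
\]
For the cusp $\infty$ we may take $M=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta=r^2-4Nn_0$. As $\Delta$ is fundamental, a rational number $s$ is integral whenever $\Delta s^2$ is an integer congruent to a square modulo $4$. We use this three times.

(i) If $[0,b,c]\in\calQ_h$, then $\Delta(b/\Delta)^2\equiv h^2\pmod4$, so $b=\Delta m$ with $m\in\Z$. In terms of $t=h-rm$, the conditions for $[0,\Delta m,c]\in\calQ_h$ read $2N\mid rt$ and $4N\mid t^2$. They hold if $2N\mid t$. Conversely they force $2N\mid t$, because $\Delta(t/2N)^2=(rt/2N)^2-4n_0(t^2/4N)$. Finally, $\chi([0,\Delta m,c])=\leg{\Delta}{c}$ by definition.

(ii) If a prime $p$ satisfied $p\mid\Delta$ and $p^2\mid N$, then $p\mid r$ and $\Delta/p^2\equiv(r/p)^2\pmod4$, which is impossible. So $N_0=\gcd(N,\Delta)$ is square-free and $N'=N/N_0$ is prime to $\Delta$. In particular, $\chi$ is a restriction of the genus character $\chi_0$ of level $N_0$. Since $N_0$ is square-free, the subgroup of $\Sl_2(\R)$ generated by $\Gamma_0(N_0)$ and its Atkin--Lehner involutions is transitive on $\Q\cup\{\infty\}$. We take $M$ in this group. It preserves $\chi_0$ and the lattice of integral forms with $N_0\mid a$, which gives the claim on the support.

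The form $Q_0=[0,0,1]\circ M^{-1}$ lies in this lattice and has discriminant $0$, so its middle coefficient is divisible by $2N_0$. Hence adding $N'Q_0$ to an integral form $Q$ changes neither $a$ modulo $N$ nor $b$ modulo $2N$. Adding $\ell Q_0$ also preserves $D_Q$ modulo $4\ell$ and $\chi(Q)$. This gives the periodicity. The form $[0,b,c]\circ M^{-1}$ has discriminant $b^2$, so for fixed $b$ its membership in $\calQ_h$ depends only on $c$ modulo $N'$. When it is a member, we have $\Delta\mid b$ as before, and its character is $\chi_0([0,b,c])=\leg{\Delta}{c}$. The sum vanishes because $N'$ is prime to $\Delta$ and $\Delta\neq1$.
\end{proof}

\subsection{The theta kernel}

Put $p_Q(z)=(a|z|^2+bx+c)/y$. Then $p_Q(Mz)=p_{Q\circ M}(z)$ and $D_Q+p_Q(z)^2=|Q(z,1)|^2/y^2$. The twisted Siegel theta function
\[
\Theta(\tau,z)=\sqrt v\,\sum_Q\varphi(Q)\,e\Big(\frac{D_Q\tau}{4\ell}\Big)e^{-\pi vp_Q(z)^2/\ell}
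\]
satisfies \eqref{eq:trafo} as a function of $\tau$ (see \cite[Theorem~4.1]{BO}, and also \cite[Proposition~3.2]{AE}). Therefore, for a harmonic Maass form $f$, the function
\[
I(\tau,z)=\sqrt v\,\langle f(\tau),\Theta(\tau,z)\rangle
\]
is invariant under $\Gamma=\Sl_2(\Z)$ in $\tau$ and under $\Gamma_0(N)$ in $z$. Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma$. For $M$ as in Lemma~\ref{lem:cusp}, put
\[
\hat\varphi_M(a,b,j)=\frac1\ell\sum_{c\,(\ell)}\varphi_M([a,b,c])\,e(jc/\ell).
\]

\begin{lemma}
\label{lem:poinc}
We have $I(\tau,Mz)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}I_0(\gamma\tau,z)$, where
\[
I_0(\tau,z)=y\sqrt{\ell v}\,\sum_{j\neq0}\sum_{b\in\Z}e^{-\pi j^2y^2/\ell v}\,\Big\langle f(\tau),\,\hat\varphi_M(0,b,j)\,e\Big(\frac{b^2\tau}{4\ell}+\frac{bjx}{\ell}\Big)\Big\rangle.
\]
\end{lemma}

\begin{proof}
Apply Poisson summation to the sum over $c$ in $\Theta(\tau,Mz)$. For $s=a\tau+j$ we have $\bar s=s-2iav$, and so the Fourier integral which occurs is
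\[
\int_\R e^{-\pi v(c+a|z|^2+bx)^2/\ell y^2}\,e\Big(-\frac{sc}{\ell}\Big)\,dc
=y\sqrt{\frac\ell v}\;e\Big(\frac{s(ax^2+bx)}{\ell}\Big)\,e^{-\pi y^2|s|^2/\ell v}.
\]
It follows that
\begin{align*}
\Theta(\tau,Mz)&=y\sqrt\ell\sum_{a,j\in\Z}\vartheta_{a,j}(\tau)\,e^{-\pi y^2|a\tau+j|^2/\ell v},\\
\vartheta_{a,j}(\tau)&=\sum_{b\in\Z}\hat\varphi_M(a,b,j)\,e\Big(\frac{(b+2ax)^2\tau}{4\ell}+\frac{j(ax^2+bx)}{\ell}\Big).
\end{align*}
We keep $x$ fixed. The $\vartheta_{a,j}$ do not depend on $y$, and for given $\tau$ they are bounded uniformly in $(a,j)$. By Lemma~\ref{lem:cusp}(ii) we have $\vartheta_{0,0}=0$. With $A_{a,j}=\sqrt v\,\langle f,\vartheta_{a,j}+\vartheta_{-a,-j}\rangle$ we get
\[
I(\tau,Mz)=y\sqrt\ell\sum_{\pm(a,j)\neq(0,0)}A_{a,j}(\tau)\,e^{-\pi y^2|a\tau+j|^2/\ell v}.
\]

Now replace $\tau$ by $\gamma\tau$ with $\gamma\in\Gamma$. The left side is unchanged, while the exponential of index $(a,j)$ turns into that of index $(a,j)\gamma$. If $1,u,|\tau|^2$ are linearly independent over $\Q$, then $|a\tau+j|^2$ determines $\pm(a,j)$. Letting $y\to\infty$, we can then compare coefficients one after another, and find that
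\[
A_{a,j}(\gamma\tau)=A_{(a,j)\gamma}(\tau).
\]
By continuity this holds for all $\tau$. The lemma follows, since each pair of opposite non-zero vectors in $\Z^2$ is uniquely of the form $\pm(0,j)\gamma$ with $j\ge1$ and $\gamma\in\Gamma_\infty\backslash\Gamma$.
\end{proof}

\subsection{The canonical differential}

We can now prove the expansion found by Bruinier and Ono \cite[Theorem~5.4]{BO}.

\begin{proposition}
\label{prop:eta}
Let $f$ be a harmonic Maass form whose principal part has real coefficients. Then the numbers $c^+(|\Delta|m^2,rm)$ are real, and there is a canonical differential $\eta(f)$ with residue divisor $Z(f)$ and Fourier expansion
\[
\eta(f)=-\eps\sqrt\Delta\sum_{m,d\ge1}m\leg{\Delta}{d}c^+(|\Delta|m^2,rm)\,e(mdz)\cdot2\pi i\,dz.
\]
\end{proposition}

\begin{proof}
Let $\calF$ be the standard fundamental domain for $\Gamma$, and put
\[
\Phi(z)=\lim_{R\to\infty}\int_{\calF\cap\{v\le R\}}I(\tau,z)\,\frac{du\,dv}{v^2}.
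\]

\emph{Step 1: The singularities.} Let $f_0=f-P_f$ for $v\ge1$, and $f_0=f$ for $v<1$. Integrating the contribution of $P_f$ over $u$, we obtain
\begin{equation}
\label{eq:split}
\Phi(z)=\int_\calF\langle f_0,\Theta\rangle\,\frac{du\,dv}{v^{3/2}}
+\sum_{D_Q\le0}\big\langle c^+(D_Q/|\Delta|),\varphi(Q)\big\rangle\,E\Big(\frac{\pi(D_Q+p_Q(z)^2)}{\ell}\Big),
\end{equation}
where $E(t)=\int_1^\infty e^{-tv}\,dv/v$. The form $Q=0$ does not occur, as $\varphi(0)=0$.

The exponentials in the term $Q$ of $\Theta$ have total size $\exp(-\pi v\Re(D_Q+2p_Q^2)/2\ell)$. The quadratic form $Q\mapsto\Re(D_Q+2p_Q^2)$ is positive definite, and it remains so, uniformly, when $(x,y)$ varies in a small \emph{complex} neighborhood of a given real point. There $\Theta=O(\sqrt v)$ on $\calF$, so the integral in \eqref{eq:split} converges uniformly. The same holds for the sum once finitely many terms are removed, because $D_Q$ is bounded in it. Hence $\Phi$ exists and is real analytic outside the discrete set $S$ of the points $\alpha_Q$ occurring in \eqref{eq:split}. This set is finite modulo $\Gamma_0(N)$.

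Let $z_0\in\H$ have multiplicity $\mu$ in $Z(f)$ and a stabilizer of order $w$. Since $E(t)+\log t$ is bounded near $t=0$, we have $\Phi(z)=-2\mu w\log|z-z_0|+O(1)$ near $z_0$. A local coordinate $t$ on $X$ at $z_0$ vanishes to order $w/2$ in $z$, so
\begin{equation}
\label{eq:sing}
\Phi=-4\mu\log|t|+O(1).
\end{equation}

\emph{Step 2: The cusps.} The function $v^{1/4}\|f(\tau)\|$ is $\Gamma$-invariant and grows at most exponentially on $\calF$. Hence there is a $\kappa>0$ with $f(\tau)=O(e^{\kappa/v})$ for $v\le1$. Computing Fourier coefficients at height $v=n^{-1/2}$ gives $c^+(n)=O(e^{\kappa'\sqrt n})$ for some $\kappa'$.

Let $M$ be as in Lemma~\ref{lem:cusp} and let $y$ be large. Then $I_0(\tau,z)=O(e^{-1/v})$ for $v\le1$, so we may unfold by Lemma~\ref{lem:poinc}. The non-trivial cosets fill the part of the strip $|u|\le1/2$ below $\calF$. The integration over $u$ only meets coefficients of $f$ of non-negative index. With $\beta(b,j)=\langle c^+(b^2/|\Delta|),\hat\varphi_M(0,b,j)\rangle$ it yields
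\[
\Phi(Mz)=\lim_{R\to\infty}y\sqrt\ell\int_0^R\sum_{j\neq0}\sum_{b\in\Z}\beta(b,j)\,e\Big(-\frac{bjx}{\ell}\Big)\,e^{-\pi(b^2v+j^2y^2/v)/\ell}\,\frac{dv}{v^{3/2}}.
\]
For $b\neq0$ we integrate term by term, using the elementary integral
\[
\int_0^\infty e^{-\pi(b^2v+j^2y^2/v)/\ell}\,\frac{dv}{v^{3/2}}=\frac{\sqrt\ell}{|j|y}\,e^{-2\pi|bj|y/\ell}.
\]
The bound for $c^+(n)$ gives absolute convergence for large $y$. The part with $b=0$ therefore has a limit as well, and the substitution $v\mapsto y^2v$ shows that this limit is independent of $z$. Thus
\begin{equation}
\label{eq:cusp}
\Phi(Mz)=\mathrm{const}+\sum_{b,j\neq0}\frac{\ell\,\beta(b,j)}{|j|}\,e\Big(-\frac{bjx}{\ell}\Big)\,e^{-2\pi|bj|y/\ell}.
\end{equation}

For $M=1$, Lemma~\ref{lem:cusp}(i) shows that only $b=\Delta m$ and $j=Nd$ with $m,d\in\Z$ contribute. For these the classical Gauss sum gives $\hat\varphi_1(0,b,j)=\leg{\Delta}{d}\frac{\sqrt\Delta}{|\Delta|}\frake_{rm}$. The numbers $\leg{\Delta}{d}$ and $c^+(|\Delta|m^2,rm)$ are multiplied by $\eps$ when $d$, respectively $m$, changes sign, and $\overline{\sqrt\Delta}=\eps\sqrt\Delta$. Collecting the four terms $(\pm m,\pm d)$, we get
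\begin{equation}
\label{eq:infty}
\Phi(z)=\mathrm{const}+4\sum_{m,d\ge1}\frac1d\leg{\Delta}{d}c^+(|\Delta|m^2,rm)\,\Re\big(\eps\sqrt\Delta\,e(mdz)\big).
\end{equation}

\emph{Step 3: Harmonicity.} By \eqref{eq:cusp}, the function $U=-\Phi/4$ is bounded and harmonic near every cusp. Its Laplacian is real analytic on the connected set $\H\setminus S$, and so vanishes on all of it. By \eqref{eq:sing} and the removable singularity theorem, $U-\mu\log|t|$ is harmonic near every point of $X$, with $\mu=0$ at the cusps. As the multiplicities $\mu$ are real, $\Im U$ is harmonic on $X$ and hence constant. Induction on $m$ in \eqref{eq:infty} now shows that the $c^+(|\Delta|m^2,rm)$ are real. The differential $\eta(f)=2\partial U$ is of the third kind, has residue divisor $Z(f)$, and satisfies $\Re\,\eta(f)=d(\Re U)$. Differentiating \eqref{eq:infty} gives its expansion.
\end{proof}

\subsection{Fourier coefficients as periods}

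We return to the newform $G$, and assume that its Fricke eigenvalue is $\eps$. Let $g$ be a vector valued newform of weight $3/2$ with coefficients in $K$ which corresponds to $G$ under the Shimura correspondence. Let $f$ be a harmonic Maass form whose principal part has coefficients in $K$ and whose shadow $2iv^{1/2}\,\overline{\partial f/\partial\bar\tau}$ is $\|g\|^{-2}g$. We take $k=\Q(\sqrt\Delta)$. Then $Z(f)$ is a $K$-linear combination of degree $0$ divisors defined over $k$, and it is $G$-isotypical \cite[Lemma~5.1 and Theorem~7.5]{BO}.

Let $\sigma$ be the involution of $X$ induced by $z\mapsto-\bar z$, and let $H_1^\eps(X,\R)$ be its $\eps$-eigenspace in homology. The $G$-isotypical part of this space is a line $\R C_G^\eps$, and $\int_{C_G^\eps}\omega_G\neq0$ (see \cite[Chapter~2]{Cr}). So Theorem~\ref{thm:intro} is the case $C=C_G^\eps$ of the following statement.

\begin{theorem}
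\label{thm:main}
There is exactly one normalized differential $\zeta(f)$ for $Z(f)$. It is defined over $K(\sqrt\Delta)$, its Fourier coefficients lie in $\sqrt\Delta\,\R$, and for all $C\in H_1^\eps(X,\R)$ we have
\[
\Re\int_C\zeta(f)=\eps\sqrt\Delta\;c^+(|\Delta|,r)\int_C\omega_G.
\]
\end{theorem}

\begin{proof}
Propositions~\ref{prop:comp} and~\ref{prop:eta} give the first three assertions, together with
\[
\zeta(f)=\eta(f)+\eps\sqrt\Delta\;c^+(|\Delta|,r)\,\omega_G.
\]
Integrate over $C$ and take real parts. The canonical differential $\eta(f)$ drops out. Since $G$ has real coefficients, $\sigma^*\omega_G=\overline{\omega_G}$, and so $\sqrt\Delta\int_C\omega_G$ is real. As $c^+(|\Delta|,r)$ is real too, the formula follows.
\end{proof}

\begin{remark}
\label{rem:iso}
The fact that $Z(f)$ is $G$-isotypical served only to produce $\zeta(f)$. By Proposition~\ref{prop:comp}(i), the formula for a given normalized differential does not use it. Moreover, the argument of \cite[Section~7]{BO} for this fact needs nothing about theta lifts beyond Proposition~\ref{prop:eta}, as we now recall.

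For a prime $p\nmid2N$, the Hecke translate $f^*=p\,f|T(p)$ has holomorphic coefficients
\[
p\,c^+(p^2n,ph)+\leg{\eps n}{p}c^+(n,h)+c^+(n/p^2,h/p).
\]
Comparing expansions gives $\eta(f^*)=T_p\,\eta(f)$. Since $g$ is an eigenform, $f^*-\lambda(T_p)f$ is weakly holomorphic, and weakly holomorphic forms have a basis $(f_i)$ with rational coefficients \cite{Mc}. So $(T_p-\lambda(T_p))Z(f)$ is a $K$-linear combination of the $Z(f_i)$. Each $\eta(f_i)$ is canonical, has rational residues, and is defined over $\bar\Q$ by its expansion. By the theorem of Waldschmidt and Scholl \cite[Theorem~2]{Sch}, the residue divisor of such a differential has a non-zero principal multiple. Strong multiplicity one accounts for the remaining Hecke operators.
\end{remark}

\begin{remark}
Theorem~3.3 of \cite{Br} excludes $\Delta=1$, but the introduction of \cite{Br} admits it when $N$ is prime and $c^+(0)=0$. Our proof covers this case as well. Step~1 is unaffected, since $c^+(0)=0$ removes the form $Q=0$. In Lemma~\ref{lem:poinc} the term $\vartheta_{0,0}$ survives. It is independent of $z$, so it adds a constant multiple of $y$ to \eqref{eq:infty}. As $f_{-h}=f_h$, the function $\Phi$ is Fricke invariant. Hence $\eta(f)$ acquires equal residues at the two cusps, which are $-\frac12\deg Z(f)$ by the residue theorem. The coefficient $a_1(\eta(f))$ does not change. The corrected divisor $Z(f)-\frac12\deg Z(f)\cdot((0)+(\infty))$ is $G$-isotypical by \cite[Theorem~7.5]{BO}, because $(0)-(\infty)$ is torsion. Theorem~\ref{thm:main} therefore holds for this divisor, which is $Z(f)$ itself whenever $Z(f)$ has degree $0$.
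\end{remark}

\end{document}
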